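\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Cooperative repair: Optimal MDS codes for all admissible parameters by coloring the rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $h$ nodes of a storage system are repaired cooperatively, every symbol sent to a failed node counts toward the repair bandwidth, whether it comes from one of the $d$ helper nodes or from another failed node. Ye and Barg proved that explicit $(n,k)$ MDS codes attain the cut-set bound for this problem, in two rounds of communication, whenever $2\le h\le n-d\le n-k$.

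We give a short proof of their theorem that needs no code designed for cooperative repair. We take a single copy of a known code for repairing one node. Its rows are indexed by $\{0,\dots,m-1\}^n$, where $m=d+h-k$, and we color each row by the sum of its digits modulo $m$. This coloring and one Vandermonde system give the repair scheme for every set of failed nodes. The theorem follows over every field of size at least $n$, with node size $2m^n$. The same argument shows that a known code for centralized repair is cooperatively optimal for all $h$ and $d$ at once.
\end{abstract}

\section{Introduction}
\subsection{Cooperative repair and the known constructions}
A distributed storage system spreads a file over $n$ nodes, typically with an MDS code, so that any $k$ nodes determine the file. Lost nodes must be rebuilt from surviving ones, and the communication spent on this is the \emph{repair bandwidth}. Dimakis et al.\ \cite{Dimakis10} found its minimum for a single failure. For $h$ simultaneous failures there are two common models. In the \emph{centralized} model, one processor collects data from $d$ helper nodes and rebuilds everything. In the \emph{cooperative} model \cite{Kermarrec11,Shum13}, each failed node is rebuilt at its own site. The sites may talk to each other, but this traffic is charged as well.

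Shum and Hu \cite{Shum13} gave optimal cooperative codes for $d=k$, and Ye and Barg \cite{YB19} were the first to cover all admissible parameters. They design a code for one fixed set of failed nodes and then combine $\binom nh$ such codes. The constructions in \cite{ZZW20,ZXL26} also stack blocks made for particular failure patterns, and in addition they minimize the number of symbols read by the helpers. Ye \cite{Ye20} found a different route: he takes $d+h-k$ copies of a code from \cite{YB17} for single-node repair, and the helpers add up cyclically shifted rows of different copies. His proof is the simplest earlier one that we know, and it is the closest to ours. Later papers reduced the node size \cite{LCT22,ZLH24} or the field size \cite{LCT25}.

We show that neither stacking nor replication is necessary. With a suitable number of evaluation points per node, the code of \cite{YB17} is already optimal for cooperative repair.

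\subsection{Formal statement of the problem}
Put $[n]:=\{1,\dots,n\}$ and $r:=n-k$. An $(n,k,l)$ \emph{MDS array code} over a finite field $F$ is a subspace of $(F^l)^n$ whose projection on any $k$ of the $n$ coordinates is a bijection onto $(F^l)^k$. The coordinates $C_1,\dots,C_n\in F^l$ of a codeword are called nodes, and $l$ is the node size, or sub-packetization. Throughout the paper,
\begin{equation}\label{eq:par}
1\le k\le d,\qquad 1\le h\le n-d,\qquad m:=d+h-k,\qquad s:=d+1-k .
\end{equation}
Note that $1\le m\le r$.

\begin{definition}[Cooperative repair]
Let $\cF,\cR\subset[n]$ be disjoint sets of $h$ failed nodes and $d$ helper nodes. A repair scheme has two rounds. First, each $j\in\cR$ sends each $i\in\cF$ a function of $C_j$. Then each $j\in\cF$ sends each $i\in\cF\setminus\{j\}$ a function of what $j$ received in the first round. For every codeword, each $i\in\cF$ must be able to compute $C_i$ from the messages it has received. The message from $j$ to $i$ consists of $\beta_{ij}$ symbols of $F$, and the bandwidth of the scheme is the sum of the $\beta_{ij}$ over all $h(d+h-1)$ links.
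\end{definition}

\begin{theorem}[Cut-set bound \cite{Shum13,YB19}]\label{thm:cut}
Every repair scheme for an $(n,k,l)$ MDS array code has bandwidth at least
\begin{equation}\label{eq:cut}
h(d+h-1)\,\frac lm .
\end{equation}
\end{theorem}

A code has the \emph{$(h,d)$-optimal repair property} if for every choice of $\cF$ and $\cR$ it admits a scheme of bandwidth \eqref{eq:cut}. The main theorem of \cite{YB19} states that explicit codes with this property exist over every field of size at least $sn$ whenever $2\le h\le n-d\le n-k$. We prove it in the following form.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:par}. Let $F$ be a finite field and let $e$ be a positive integer with $|F|^e\ge mn$. There is an explicit $(n,k,em^n)$ MDS array code over $F$ with the $(h,d)$-optimal repair property. In particular, $e=2$ is admissible whenever $|F|\ge n$.
\end{theorem}

This covers every field and every parameter set allowed in \cite{YB19}, and the node size is smaller. Indeed, the codes constructed there have $h\ge2$, $d>k$ and $l\ge m^{\binom nh}$. In that range $m\ge3$ and $2\le h\le n-2$, so $\binom nh>n$ and $2m^n<m^{\binom nh}$.

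The code and the summation in Lemma~\ref{lem:sum} come from \cite{YB17} and were reused in \cite{YB19,Ye20}. From the last two papers we also take the plan of the repair: all failed nodes recover a common part of their contents in the first round, and they cancel it from sums exchanged in the second. Our contribution is the observation that a single coloring of the rows carries out this plan for all sets of failed nodes.

\subsection{Organization of this paper}
Section~\ref{sect:cut} proves the known Theorem~\ref{thm:cut}, so that the claim of optimality depends on no outside result. Section~\ref{sect:lemma} defines the code and proves the one lemma we need, and Section~\ref{sect:ex} illustrates the coloring for $h=2$, $d=k+1$. Section~\ref{sect:gen} proves Theorem~\ref{thm:main}, compares the proof with earlier ones, and extends it to universal codes. \emph{The whole proof of Theorem~\ref{thm:main} consists of Sections~\ref{sect:lemma} and~\ref{sect:any}.}

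Table~\ref{table} lists the parameters. Our aim is a simple proof, and the node sizes in \cite{Ye20,LCT25,ZLH24} are better than ours. The last line of the table comes from the standard passage to an extension field, which can be applied to the other codes as well.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
 & Sufficient field size & Node size $l$\\
\hline
Ye and Barg \cite{YB19} ($d>k$) & $sn$ & $\big(m(s-1)^{h-1}\big)^{\binom nh}$\\
Zhang, Zhang and Wang \cite{ZZW20} & $n+s-1$ & $m^{\binom nh}$\\
Ye \cite{Ye20} & $sn$ & $ms^n$\\
Liu, Cai and Tang \cite{LCT25} & $n+1$ & $ms^n$\\
Zhang, Li and Hu \cite{ZLH24} & $sn+1$ & $ms^{\lceil n/2\rceil}$\\
\hline
Theorem~\ref{thm:main} with $e=1$ & $mn$ & $m^n$\\
Theorem~\ref{thm:main} with $e=2$ & $n$ & $2m^n$\\
\hline
\end{tabular}
\caption{Some codes with the $(h,d)$-optimal repair property.}\label{table}
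\end{table}

\subsection{Future directions}
\begin{enumerate}
\item Our rows have digits with $m$ values, although each step of the repair uses only $s$ of them. For which parameters does a single copy of the code with $s$-ary digits admit optimal cooperative repair? By \cite{LCT22}, it does when $s=2$ and $h+1$ is a power of two.
\item For $d>k$ our helpers read more symbols than they send. The optimal-access codes of \cite{ZZW20,ZXL26} avoid this, at the price of a much larger node size. We do not know whether optimal access is possible with $l=\exp(O(n))$ for fixed $r$.
\end{enumerate}

\section{Proof of the cut-set bound}\label{sect:cut}
We use the cuts of \cite{Shum13} and, as in \cite{YB19}, average over them to allow links with unequal loads.\footnote{The proof in \cite{YB19} passes through the bound $hdl/m$ for centralized repair. That bound fails when $h>k$ and $d>k$, because downloading $k$ entire nodes is then cheaper. The argument given here does not use it.}
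Let $x$ be the mean of $\beta_{ij}$ over the links of the first round and $y$ the mean over the links of the second, with $y=0$ if $h=1$. The bandwidth equals $h(dx+(h-1)y)$.

Take an integer $u$ with $1\le u\le\min(h,k)$, and sets $\cE\subseteq\cF$ and $\cS\subseteq\cR$ of sizes $u$ and $k-u$. Fix the contents of the nodes in $\cS$. By the MDS property, $(C_i)_{i\in\cE}$ still takes $|F|^{ul}$ values. It is determined by the messages sent to $\cE$ from $\cR\setminus\cS$ and from $\cF\setminus\cE$, since the messages from $\cS$ are fixed and those inside $\cE$ can be recomputed. These $u(d-k+u)+u(h-u)$ links therefore carry at least $ul$ symbols. Averaging over $\cE$ and $\cS$ and dividing by $u$ gives
\begin{equation}\label{eq:avg}
(d-k+u)x+(h-u)y\ge l .
\end{equation}
The left side is affine in $u$, so \eqref{eq:avg} holds for every real $u\in[1,\min(h,k)]$. This interval contains $u=1+\frac{(h-1)(k-1)}{d+h-1}$, for which \eqref{eq:avg} reads
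\[
\frac{m}{d+h-1}\big(dx+(h-1)y\big)\ge l .
\]
This proves Theorem~\ref{thm:cut}.

The same argument applies if the failed nodes exchange messages over more rounds. On the other hand, one round is not enough when $h,k\ge2$. In that case \eqref{eq:avg} with $y=0$ and $u=1$ gives a bandwidth of at least $hdl/s$, which exceeds \eqref{eq:cut}.

\section{A technical lemma}\label{sect:lemma}
Let $M$ be a positive integer and $E$ a finite field with $|E|\ge Mn$. Choose $Mn$ distinct elements $\lambda_{j,u}\in E$, where $j\in[n]$ and $0\le u<M$. A \emph{row} is a vector of digits $a=(a_1,\dots,a_n)\in\{0,\dots,M-1\}^n$. Node $j$ stores one symbol $c_{j,a}\in E$ for each row $a$.

\begin{definition}[{\cite[Construction 2]{YB17}}]
The code $\cC_M$ consists of the arrays $(c_{j,a})$ that satisfy, in every row $a$,
\begin{equation}\label{eq:pc}
\sum_{j=1}^n\lambda_{j,a_j}^t\,c_{j,a}=0,\qquad t=0,\dots,r-1 .
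\end{equation}
\end{definition}

Any $r$ columns of the system \eqref{eq:pc} form an invertible Vandermonde matrix, so $\cC_M$ is an $(n,k,M^n)$ MDS array code over $E$. For a set $B$ of rows, put
\[
\mu_j(B):=\sum_{a\in B}c_{j,a}.
\]

\begin{lemma}\label{lem:sum}
Let $B$ be a set of $d-k+1$ rows that differ only in the $i$th digit, and let $\cR\subseteq[n]\setminus\{i\}$ have size $d$. The sums $\mu_j(B)$, $j\in\cR$, determine the symbols $c_{i,a}$ for all $a\in B$ and the sums $\mu_j(B)$ for all $j\ne i$.
\end{lemma}
\begin{IEEEproof}
For $j\ne i$, let $b_j$ be the $j$th digit shared by the rows of $B$. Adding \eqref{eq:pc} over $a\in B$ gives
\[
\sum_{a\in B}\lambda_{i,a_i}^t\,c_{i,a}+\sum_{j\ne i}\lambda_{j,b_j}^t\,\mu_j(B)=0,\qquad t=0,\dots,r-1 .
\]
These $r$ equations have $(d-k+1)+(n-1-d)=r$ unknowns. The digits $a_i$, $a\in B$, are distinct, so the coefficients of the unknowns form an invertible Vandermonde matrix.
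\end{IEEEproof}

\section{An example with $h=2$ and $d=k+1$}\label{sect:ex}
Here $m=3$ and we use $\cC_3$. Suppose that nodes $1$ and $2$ fail. Fix digits $a_3,\dots,a_n$ whose sum is divisible by $3$, and denote the nine corresponding rows by $a_1a_2$. Their digit sums modulo $3$, which we call colors, form a Latin square:
\[
\begin{array}{c|ccc}
 & a_1=0 & a_1=1 & a_1=2\\ \hline
a_2=0 & 0&1&2\\
a_2=1 & 1&2&0\\
a_2=2 & 2&0&1
\end{array}
\]
Node $1$ pairs the colors $0$ and $1$ horizontally, and node $2$ pairs the colors $0$ and $2$ vertically. Thus helper $j$ sends
\begin{align*}
\text{to node 1:}&\quad c_{j,00}+c_{j,10},\quad c_{j,21}+c_{j,01},\quad c_{j,12}+c_{j,22};\\
\text{to node 2:}&\quad c_{j,00}+c_{j,02},\quad c_{j,12}+c_{j,11},\quad c_{j,21}+c_{j,20}.
\end{align*}
By Lemma~\ref{lem:sum}, node $1$ learns its symbols of colors $0$ and $1$, while node $2$ learns the three sums of the second line for $j=1$. Node $2$ forwards these sums, and node $1$ subtracts its symbols of color $0$ to get those of color $2$. Node $2$ is repaired symmetrically. Other values of $a_3,\dots,a_n$, or another pair of failed nodes, again give a Latin square, and nothing else was used.

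\section{Cooperative $(h,d)$-optimal codes for general $h$ and $d$}\label{sect:gen}
\subsection{Repairing any $h$ nodes from any $d$ helper nodes}\label{sect:any}
We now prove Theorem~\ref{thm:main}. Take the code $\cC_m$ over the extension $E$ of $F$ of degree $e$. Expanding its symbols in a basis of $E$ over $F$ makes it an MDS array code over $F$ with $l=em^n$.

Give row $a$ the \emph{color} $a_1+\dots+a_n\bmod m$. An \emph{$i$-line} is a set of $m$ rows that differ only in the $i$th digit. For every $i$,
\begin{equation}\label{eq:latin}
\text{the $i$-lines partition the rows, and each contains exactly one row of each color.}
\end{equation}
Given $\cF$ and $\cR$, assign a different color to each failed node, and call the remaining $m-h=d-k$ colors \emph{common}. For $i\in\cF$ and an $i$-line $L$, let $B_i(L)$ consist of the $d-k+1$ rows of $L$ whose color is common or is assigned to $i$.

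\emph{First round.} For each $i$-line $L$, the failed node $i$ downloads $\mu_j(B_i(L))$ from every helper $j$. By Lemma~\ref{lem:sum} and \eqref{eq:latin}, it recovers its symbols in all rows of the common colors and of its own color. It also obtains $\mu_j(B_i(L))$ for every other failed node $j$.

\emph{Second round.} Node $i$ sends these sums $\mu_j(B_i(L))$ to node $j$. In each sum, all terms but one lie in rows of common colors, so $j$ knows them from the first round. The remaining term is the symbol of $j$ in the row of $L$ that has the color of $i$. By \eqref{eq:latin}, node $j$ thus recovers its symbols in all rows of that color. Once it has heard from the other $h-1$ failed nodes, it has recovered every color.

Each of the $h(d+h-1)$ links carries one symbol of $E$ per line, that is, $em^{n-1}=l/m$ symbols of $F$. The bandwidth therefore equals \eqref{eq:cut}. Finally, $m<n$, so $|F|\ge n$ implies $|F|^2\ge mn$. \hfill$\blacksquare$

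\subsection{Connections with the earlier proofs}
In \cite{YB19}, the common part and the $h$ individual parts are described by a special index set made for one set of failed nodes. The general code has a block of digits for each of the $\binom nh$ such sets, and a further argument reduces it to the special one. The codes of \cite{ZZW20,ZXL26} need a similar stacking step. Their rows are also coupled, so the MDS property needs a proof of its own. Here one coloring serves all sets of failed nodes, and the rows are independent.

In \cite{Ye20}, the parts are $m$ copies of $\cC_s$. A row has the same evaluation points in every copy, so the copies cannot be added as they stand. The helpers therefore shift the digit of the failed node cyclically, by an amount that depends on the copy, and the proof undoes these shifts in both rounds. Color classes make the copies and the shifts unnecessary: two rows of a line that have different colors automatically have different evaluation points at the failed node. Statement \eqref{eq:latin} replaces this part of the argument, at the cost of the larger node size and the extension field.

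Two related ideas should be mentioned. For $d=k+1$, Liu, Cai and Tang \cite{LCT22} save copies by pairing rows inside a copy with the help of a perfect code. In the centralized model, rows were selected by linear forms in their digits in \cite{WTB17}.

\subsection{A family of universal codes}
Ye and Barg \cite{YB19} also obtain a code that is optimal for all $h$ and $d$ simultaneously, by combining their codes for the individual pairs $(h,d)$. With the coloring, no combination is needed.

\begin{theorem}
The code $\cC_M$ has the $(h,d)$-optimal repair property for every pair $(h,d)$ satisfying \eqref{eq:par} for which $m$ divides $M$. In particular, for $M=\lcm(1,\dots,r)$ it has this property for all such pairs.
\end{theorem}
\begin{IEEEproof}
Color the rows by their digit sums modulo $m$. Cut each set of $M$ rows that differ only in the $i$th digit into $M/m$ runs of $m$ rows with consecutive $i$th digits, and call these runs the $i$-lines. Then \eqref{eq:latin} holds, and the scheme of Section~\ref{sect:any} applies unchanged. Each link carries $M^n/m$ symbols of $E$, as \eqref{eq:cut} requires. The last claim follows from $m\le r$.
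\end{IEEEproof}

For $M=\lcm(1,\dots,r)$, the code $\cC_M$ is the one introduced in \cite{YB17} for centralized repair with arbitrary $h$ and $d$. Since $M\le r!\le n^{r-1}$, we may take for $E$ the extension of degree $r$ of any field $F$ with $|F|\ge n$. This gives a universal cooperative code over $F$ with node size $rM^n$.

\end{document}
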